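\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\smin}{s_{\min}}
\newcommand{\mucirc}{\mu_{\mathrm{circ}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[The circular law with $O(n)$ bits of randomness]{On the Circular Law for Schur-Hadamard Products of Toeplitz and Hankel Matrices with $O(n)$ Bits of Randomness}
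\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\{x_k\}$ and $\{y_l\}$ be independent i.i.d.\ real sequences with zero mean, unit variance and finite moments of all orders, and let $M_n=((x_{i-j}y_{i+j}))_{1\le i,j\le n}$. Mukherjee conjectured that $n^{-1/2}M_n$ obeys the circular law, with the aim of obtaining that law from only $O(n)$ random bits. We prove the circular law, in probability, when $\log|x_0|$ is integrable and the expected number of guesses needed to identify $y_0$ is infinite. This allows the $x_k$ to be random signs and the $y_l$ to be purely atomic with finite entropy. In particular, there is a matrix of this form which is generated by $(10+o(1))n$ tosses of a fair coin and obeys the circular law. Without the guessing condition, we show that the number of singular values of a shift of $M_n$ below $\exp(-n^{1/8})$ is tight, and we bound the asymptotic distance to the circular law by a power of the mass of the largest atom of $y_0$. The case where both sequences are Rademacher remains open.
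\end{abstract}

\maketitle

\section{Introduction}
For an $n\times n$ matrix $A$ with eigenvalues $\lambda_1,\ldots,\lambda_n$, write $\mu_A=\frac1n\sum_i\delta_{\lambda_i}$ for its \emph{empirical spectral measure} (ESM). If $A$ has i.i.d.\ entries with zero mean and unit variance, then $\mu_{n^{-1/2}A}$ tends to the circular law $\mucirc$, the uniform distribution on the unit disk \cite{TV}. Such a matrix uses at least order $n^2$ random bits. The same limit is known for sums of polylogarithmically many random permutation matrices \cite{BCZ} and for sparse i.i.d.\ matrices of diverging degree \cite{RT,SSS}. These models still need more than $n\log n$ bits. Random convolution operators on symmetric groups obey the circular law with only $n$ independent inputs, when the inputs are Gaussian \cite{Ad}.

A patterned matrix with far less randomness is the Schur-Hadamard product of a nonsymmetric Toeplitz matrix and an independent Hankel matrix,
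\[
M_n=((x_{i-j}\,y_{i+j}))_{1\le i,j\le n}.
\]
Its symmetric analogue has the semi-circular law as its limit \cite{BM}. Mukherjee \cite{Muk} showed that $n^{-1/2}M_n$ converges in $*$-distribution to a circular variable, and proposed the following.

\begin{conj}[{\cite[Conjecture 1.1]{Muk}}]\label{conj}
If $\{x_k\}$ and $\{y_l\}$ are independent i.i.d.\ sequences with zero mean and unit variance, then almost surely $\mu_{n^{-1/2}M_n}$ converges weakly to $\mucirc$.
\end{conj}

The stated motivation was to obtain the circular law from $O(n)$ random bits. This can be done artificially, by repeating a small block along the diagonal, but $M_n$ would be a natural example. For that purpose the inputs must have finite entropy, and so they must be purely atomic. Atoms are a real obstacle in non-Hermitian problems. For instance, Han and Song \cite{HS} prove the circular law for all doubly stochastic variance profiles with vanishing maximum under a continuity assumption on the entries, and show that it can fail for an atomic law. We know of no published proof of any atomic case of Conjecture~\ref{conj}.

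In this article, we obtain the $O(n)$-bit example. Assume that the inputs have finite moments of all orders and that $\E|\log|x_0||<\infty$. Let $p_1\ge p_2\ge\cdots$ be the masses of the atoms of $y_0$. Our main result, Theorem~\ref{thm:circ}-(a), says that $\mu_{n^{-1/2}M_n}\to\mucirc$ in probability whenever
\begin{equation}\label{eq:guess}
\sum_{k\ge1}(1-p_1-\cdots-p_k)=\infty .
\end{equation}
This holds for every law that is not purely atomic. A purely atomic law satisfies it exactly when $\sum_k kp_k=\infty$, which is compatible with finite entropy. Corollary~\ref{cor:coins} gives an explicit example in which the $x_k$ are random signs and $M_n$ is generated by $(10+o(1))n$ tosses of a fair coin.

Two further results do not need \eqref{eq:guess}. Theorem~\ref{thm:tight} shows that the number of singular values of a deterministic shift of $M_n$ below $\exp(-n^{1/8})$ is tight. This applies when both sequences are Rademacher. Theorem~\ref{thm:circ}-(b) shows that smooth linear statistics of the ESM are asymptotically within $O(p_1^{1/10})$ of their values under $\mucirc$.

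\begin{remark}
We do not prove Conjecture~\ref{conj} in full. Our convergence is in probability, we make the moment assumptions above, and we do not obtain the exact limit when both inputs have finite support. Remark~\ref{rem:open} identifies what is missing in the Rademacher case.
\end{remark}

The difficulty lies in the least singular value. No two rows of $M_n$ are independent, and most inputs occupy a long diagonal or antidiagonal. Only the inputs near a corner act through a small rank. We therefore show that an approximate null vector must be visible in the last $K$ coordinates, and we reduce $K$ in stages. A convexity inequality and a net argument take $K$ from $n$ to a small power of $n$. Below that scale, we show that a pair of approximate null vectors forces one input to take a value determined by the earlier inputs. This takes $K$ down to a constant. Condition \eqref{eq:guess} is used only in the last step, where an input on a short antidiagonal has to avoid the roots of a polynomial.

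Several ingredients adapt known ideas. Adding rows and columns to remove null vectors is in the spirit of \cite{CTV,SSS}, and the net argument follows the scheme of \cite{RV}. The convexity inequality uses Stein's exchangeable pairs \cite{St}. Our exponential weights resemble the imaginary gauge of \cite{HN}, and we select vectors by the maximal volume principle \cite{GT}. The exact form of the forced-value argument for Hankel matrices is familiar from the Berlekamp--Massey algorithm \cite{Ma69}.

Section~\ref{sec:prelim} collects the tools we quote, and Section~\ref{sec:main} contains the results and their proofs. After some general estimates in Section~\ref{sec:general}, we study rectangular submatrices in Sections~\ref{sec:poly} and \ref{sec:bounded}. We bound the least singular value in Section~\ref{sec:lsv} and deduce the circular law in Section~\ref{sec:circ}.

\section{A quick review of some tools}\label{sec:prelim}
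We write $\|B\|$, $\|B\|_2$ and $\|B\|_1$ for the operator, Hilbert--Schmidt and nuclear norms. A $p\times q$ matrix $B$ has $p\wedge q$ singular values. The least of them is $\smin(B)$, taken to be $\infty$ if $B$ is empty, and $N(B,\eta)$ counts those that are at most $\eta$. For a vector $v$, the vector $v_{>j}$ retains only the coordinates with index greater than $j$.

We use the following consequence of \cite[Theorems 3.2 and 3.4]{Muk}. The last assertion says that $\mucirc$ is the Brown measure of a circular variable \cite[Chapter 11]{MS}.

\begin{prop}\label{prop:star}
Let $\{x_k\}$ and $\{y_l\}$ be independent i.i.d.\ real sequences with zero mean, unit variance and all moments finite, and let $z\in\C$. The empirical singular value distribution $\sigma_{n,z}$ of $n^{-1/2}M_n-z$ converges in probability, weakly and in its even moments, to a compactly supported law $\sigma_z$. Moreover,
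\[
\int\log s\,d\sigma_z(s)=U(z):=\int\log|z-\lambda|\,d\mucirc(\lambda).
\]
\end{prop}

Talagrand's inequality \cite{Ta} says that a convex $\lambda$-Lipschitz function $f$ of independent $[-L,L]$-valued variables deviates from its median by more than $s$ with probability at most $4\exp(-s^2/16L^2\lambda^2)$. Hence there are absolute constants $C,c>0$ such that, if $f\ge0$ and $\E f^2\ge CL^2\lambda^2$, then
\begin{equation}\label{eq:tal}
\Pb\big(f\le\tfrac14(\E f^2)^{1/2}\big)\le4\exp(-c\,\E f^2/L^2\lambda^2).
\end{equation}

\begin{definition}
Let $\nu$ be a law on $\mathbb R$ whose atoms have masses $p_1\ge p_2\ge\cdots$, padded with zeros if necessary. Put $\tau(k)=1-p_1-\cdots-p_k$. The \emph{guesswork} of $\nu$ is $\sum_{k\ge0}\tau(k)$.
\end{definition}

The guesswork is the expected number of guesses needed to identify a sample from $\nu$ \cite{Ma94}.

\begin{lemma}\label{lem:thin}
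For $k\ge1$ there is a measure $\nu'\le\nu$ of total mass $\tau(k)$ whose atoms have mass at most $\tau(k)/k$.
\end{lemma}
\begin{proof}
Cap every atom of $\nu$ at $\delta=\tau(k)/k$. If $p_{k+1}\ge\delta$, then the first $k$ atoms retain mass $k\delta=\tau(k)$. Otherwise $\nu$ is unchanged off these atoms, where it has mass $\tau(k)$. In either case, scale the capped measure down to mass $\tau(k)$.
\end{proof}

We also use the fact that, as $\delta\downarrow0$, the largest mass which a finite measure gives to an interval of length $\delta$ tends to the mass of its largest atom.

\section{Main results}\label{sec:main}
\subsection{Some general estimates}\label{sec:general}

\begin{assumption}\label{ass:basic}
The sequences $\{x_k\}_{k\in\Z}$ and $\{y_l\}_{l\in\Z}$ are independent. Each is i.i.d.\ and real, with zero mean, unit variance and finite moments of all orders. Also, $\E|\log|x_0||<\infty$.
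\end{assumption}

This assumption is in force throughout. We write $\nu$ for the law of $y_0$, and we take $n$ to be large. Put
\[
\gamma=1/250,\qquad L=n^{1/100000}.
\]
Call $x$ \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] $|x_k|\le L$ for $|k|\le3n$.
\item[(T2)] For all $|h|\le n$, all integer intervals $I\subset[-n,n]$ and all real $\theta$,
\[
\Big|\sum_{k\in I}(x_kx_{k+2h}-\bone_{\{h=0\}})e^{ik\theta}\Big|\le L\sqrt{|I|}.
\]
\item[(T3)] $|x_k|\ge\exp(-n^{5\gamma}/2)$ for $|k|\le2n^{2\gamma}$.
\end{enumerate}
These hold with probability $1-o(1)$. For (T1) and (T3), use Markov's inequality. The summands in (T2) are centred and split into two families of independent variables; for $h\ne0$, split them by the parity of $\lfloor k/2|h|\rfloor$. So the sum has $L^q$ norm at most $C_q\sqrt{|I|}$ for every $q$. A union bound over $h$, $I$ and a grid of $\theta$'s of mesh $n^{-3}$, together with (T1), gives (T2).

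Until the end of Section~\ref{sec:lsv}, we fix a typical $x$ and a deterministic complex matrix $F$ with $\|F\|\le n$. Probabilities refer to $y$, and all estimates are uniform in $x$ and $F$. Set
\[
A=M_n+F=F+\sum_{l=2}^{2n}y_lH_l,\qquad (H_l)_{ij}=x_{i-j}\bone_{\{i+j=l\}}.
\]
We use the same symbol $H_l$ for its submatrices. Let $A[m,m']$ be the top left $m\times m'$ submatrix of $A$, and put $A_m=A[m,m]$. Note that $A[m,m']$ involves only the $y_l$ with $l\le m+m'$. Transposition replaces $x_k$ by $x_{-k}$ and preserves typicality, so every statement below has a transposed version.

Let $\Y$ be the event that $|y_l|\le L$ for $2\le l\le 2n$. We have $\Pb(\Y)=1-o(1)$, and $\|A\|\le n^2$ on $\Y$. We write $\Pb_\Y$ and $\E_\Y$ for conditioning on $\Y$. Under $\Pb_\Y$ the $y_l$ are i.i.d., with variance in $[1/2,2]$.

\begin{lemma}\label{lem:iso}
Let $I,J\subset[1,n]$ be integer intervals, and restrict the $H_l$ to $I\times J$. For square matrices $P$ and $R$ indexed by $I$ and $J$,
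\[
\Big|\sum_l\tr(PH_lRH_l^*)-\tr P\,\tr R\Big|\le L\sqrt{|I|+|J|}\,\|P\|_2\|R\|_2 .
\]
\end{lemma}
\begin{proof}
The difference equals
\[
\sum_h\sum_{i,j}P_{i+h,i}\,(x_{i-j}x_{i-j+2h}-\bone_{\{h=0\}})\,R_{j,j-h}.
\]
For each $h$, the middle factor is a Toeplitz matrix in $(i,j)$. By (T2), its norm is at most $L\sqrt{|I|+|J|}$. Now apply the Cauchy--Schwarz inequality in $h$.
\end{proof}

The next inequality needs no smoothness of the inputs.

\begin{lemma}\label{lem:convex}
Let $B=B_0+\sum_l\xi_lB_l$, where the matrices $B_l$ are deterministic and square, and the $\xi_l\in[-L,L]$ are independent with variance at least $1/2$. Let $\eta\ge L\|B_l\|$ for each $l$ in the sum. Let $P$ and $R$ be orthogonal projections, depending on $\xi$, with $\|PB\|\le\eta$ and $\|BR\|\le\eta$. Then
\[
\E\sum_l\|PB_lR\|_2^2\le C\eta\,\E\Big\|\sum_l(\xi_l-\E\xi_l)B_l\Big\|_1 .
\]
\end{lemma}
\begin{proof}
Write $\widehat B=\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$, $\phi(\lambda)=\sqrt{\lambda^2+\eta^2}$ and $f(\xi)=\tr\phi(\widehat B)$. For $\lambda=\eta\tan\alpha$ and $\mu=\eta\tan\beta$ with $|\alpha|,|\beta|<\pi/2$, we have
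\[
\frac{\phi'(\lambda)-\phi'(\mu)}{\lambda-\mu}
=\frac{\cos\alpha\cos\beta\cos\frac{\alpha+\beta}2}{\eta\cos\frac{\alpha-\beta}2}
\ge\frac{\cos^2\alpha\cos^2\beta}{\eta},
\]
by concavity of the cosine. The standard formula for the second derivative of a trace function therefore gives, for Hermitian $X$ and $Y$,
\begin{equation}\label{eq:hess}
\frac{d^2}{dt^2}\tr\phi(X+tY)\Big|_{t=0}\ge\eta^{-1}\tr(\Pi_XY\Pi_XY),\qquad \Pi_X=\eta^2(X^2+\eta^2)^{-1}.
\end{equation}
If $\|X-\widehat B\|\le2\eta$, then $X^2+\eta^2\le9(\widehat B^2+\eta^2)$, so $\Pi_X\ge\Pi_{\widehat B}/9$. The projection $T=\diag(P,R)$ satisfies $T\,\Pi_{\widehat B}^{-1}T\le2T$, which is equivalent to $\Pi_{\widehat B}\ge T/2$. So for such $X$ and for $Y=\widehat B_l$, the right-hand side of \eqref{eq:hess} is at least $c\eta^{-1}\|PB_lR\|_2^2$.

Let $\xi^{(l)}$ be $\xi$ with $\xi_l$ replaced by an independent copy $\xi_l'$. Taylor's formula gives
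\[
f(\xi^{(l)})-f(\xi)-(\xi_l'-\xi_l)\partial_lf(\xi)\ge c\eta^{-1}(\xi_l'-\xi_l)^2\|PB_lR\|_2^2 .
\]
We have $\E f(\xi^{(l)})=\E f(\xi)$ and $\E[(\xi_l'-\xi_l)^2\mid\xi]\ge1/2$. Taking expectations and summing over $l$, we get
\[
\frac{c}{2\eta}\,\E\sum_l\|PB_lR\|_2^2\le\E\tr\Big(\phi'(\widehat B)\sum_l(\xi_l-\E\xi_l)\widehat B_l\Big).
\]
Since $|\phi'|\le1$, the lemma follows.
\end{proof}

\begin{cor}\label{cor:wegner}
For $n^{-2/5}\le\theta\le1$, we have $\E_\Y N(A,\theta\sqrt n)\le Cn\sqrt\theta$.
\end{cor}
\begin{proof}
Put $\eta=\theta\sqrt n$ and $r=N(A,\eta)$. Let $P$ and $R$ project onto the left and right singular vectors of these $r$ singular values. By Lemma~\ref{lem:iso},
\[
\sum_l\|PH_lR\|_2^2\ge r^2-L\sqrt{2n}\,r\ge r^2/2-L^2n.
\]
By (T2) we have $\sum_{i,j}x_{i-j}^2\le2n^2$. Since $\|\cdot\|_1\le\sqrt n\|\cdot\|_2$, Lemma~\ref{lem:convex} bounds the expectation of the left-hand side by $C\eta n^{3/2}$. Thus $\E_\Y r^2\le C\theta n^2$.
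\end{proof}

\subsection{Rectangular submatrices: gaps of polynomial size}\label{sec:poly}
For $m\le n$, let $\V(m,K,\ell)$ be the event
\[
\smin(A[m-K,m])\ge e^{-\ell}\quad\text{and}\quad\smin(A[m,m-K])\ge e^{-\ell}.
\]
It holds trivially if $K\ge m$, and it grows with $K$ and with $\ell$. We always take $\ell\ge\log^2n$, so that $e^\ell$ absorbs powers of $n$.

Bounds of this kind make approximate null vectors visible in their last coordinates. Suppose that $\Y$ holds, that $m_0\le m_1\wedge m_2$, and that $\smin(A[m_1,m_0])\ge e^{-\ell}$. Then
\begin{equation}\label{eq:visible}
\|A[m_1,m_2]v\|\le e^{-2\ell}\|v\|\quad\Longrightarrow\quad\|v\|\le e^{2\ell}\|v_{>m_0}\|,
\end{equation}
because $e^{-\ell}\|v-v_{>m_0}\|\le e^{-2\ell}\|v\|+n^2\|v_{>m_0}\|$.

The next two lemmas feed into each other. The first turns visibility into a bound on the number of tiny singular values.

\begin{lemma}\label{lem:count}
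Let $\log^2n\le\ell\le K\le n$. Then
\[
\E_\Y\big[N(A_m,e^{-20\ell})^2\,\bone_{\V(m,K,\ell)}\big]\le CL^3\ell K^{3/2}.
\]
\end{lemma}
\begin{proof}
Put $\kappa=3\ell/K$, $\Gamma=\diag\big(e^{\kappa\min(m-i,\,4K)}\big)_{i\le m}$ and $B=\Gamma A_m\Gamma$. Let $Z$ be the projection onto the coordinates $i>m-2K$.

Work on $\V(m,K,\ell)$, and put $r=N(A_m,e^{-20\ell})$. Let $v$ be a unit vector in the span of the corresponding right singular vectors, and put $w=\Gamma^{-1}v$. By \eqref{eq:visible}, $\|w\|\ge e^{-3\ell}e^{-2\ell}$. On the other hand, $\|(1-Z)w\|\le e^{-6\ell}$ and $\|Bw\|\le e^{12\ell}e^{-20\ell}$. So the projection $R$ onto the span of these $w$ has rank $r$ and satisfies
\[
\|BR\|\le1,\qquad\|(1-Z)R\|\le e^{-\ell}.
\]
Define $P$ in the same way on the left. Off $\V(m,K,\ell)$, put $P=R=0$ and $r=0$.

We have $ZH_lZ=0$ unless $0\le2m-l\le4K$. Apply Lemma~\ref{lem:iso} to $ZPZ$ and $ZRZ$, whose traces are at least $r/2$. Then remove the factors $Z$, at a cost of $2e^{-\ell}L\sqrt r$ in each Hilbert--Schmidt norm. This gives
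\begin{equation}\label{eq:lower}
\sum_{0\le2m-l\le4K}\|PH_lR\|_2^2\ge cr^2-CL^2K .
\end{equation}

For these $l$ we have $\Gamma H_l\Gamma=e^{\kappa(2m-l)}H_l$. Split their range into at most $5\ell$ intervals, on each of which $\kappa(2m-l)$ varies by at most $3$. Fix one interval, and let $a\ge1$ be the least value of $e^{\kappa(2m-l)}$ on it. Condition on the $y_l$ outside the interval, and apply Lemma~\ref{lem:convex} to $B$ with $\eta=e^3aL^2$.

The matrix whose nuclear norm appears there has rank $O(K)$. It has $O(K^2)$ nonzero entries, each of variance $O(a^2L^2)$. So its expected nuclear norm is $O(aLK^{3/2})$. After division by $a^2$, the interval contributes $O(L^3K^{3/2})$ to the expectation of the left-hand side of \eqref{eq:lower}. Summing over the intervals completes the proof.
\end{proof}

The second lemma shows that a few tiny singular values are removed by adding columns.

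\begin{lemma}\label{lem:heal}
Let $\gamma\le\beta\le1$, and let $\ell=(\log n)^{a}$ with $a\ge2$ fixed. Put $\Lambda=\ell\log^2n$. Let $g\ge n^{0.9\beta}$ and $m+g\le n$, and put $W=A[m,m+g]$. Condition on $(y_l)_{l\le2m}$, and suppose that $N(A_m,e^{-\ell})\le n^{0.8\beta}$. Then, with conditional $\Pb_\Y$-probability at least $1-1/n$, every $u\in\C^m$ with $\|u\|\le1$ satisfies
\begin{equation}\label{eq:heal}
\|u_{>m-\lfloor g/4\rfloor}\|\le e^{-\Lambda}+e^{2\ell}\|W^*u\|.
\end{equation}
\end{lemma}
\begin{proof}
Put $a(s)=\|u_{>m-s}\|$ and $s_0=\lfloor g/4\rfloor$. We first fix $u$ with $\|u\|\le1$ and $a(s_0)\ge e^{-\Lambda}/2$, and we show that
\begin{equation}\label{eq:smallball}
\Pb_\Y\big(\|W^*u\|\le a(s_0)\,\big|\,(y_l)_{l\le2m}\big)\le4\exp(-cg/L^4\Lambda^2).
\end{equation}

Let $t=\lceil2\Lambda\rceil+2$, $w=\lfloor g/2t\rfloor$ and $s_i=s_0+iw$. Since $a(\cdot)\le1$, some $i<t$ satisfies $b:=a(s_{i+1})\le2a(s_i)$. Consider the $w$ columns $J=(m+s_i,m+s_{i+1}]$. In these columns, the variables $y_l$ with $l>2m$ occur only in rows greater than $m-s_{i+1}$. They occur in every entry of the rows greater than $m-s_i$.

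Put $u'=u_{>m-s_{i+1}}$. The restriction of $W^*u$ to $J$ is a fixed vector plus $T(y_l)_{l>2m}$, where $T$ has columns $H_l^*u'$. By (T2) with $h=0$,
\[
\|T\|_2^2\ge a(s_i)^2(w-L\sqrt w)\ge b^2w/8 .
\]
By Lemma~\ref{lem:iso},
\[
TT^*\le\sum_{l}H_l^*u'u'^*H_l=b^2(1+\Delta),\qquad\|\Delta\|_2^2\le2L^2g .
\]
Let $\Pi$ be the spectral projection of $\Delta$ for the eigenvalues at most $\theta=64L^2g/w$. Then
\[
\tr\big((1-\Pi)TT^*\big)\le2b^2\|\Delta\|_2^2/\theta\le b^2w/16.
\]
Hence $\|\Pi T\|_2^2\ge b^2w/16$, while $\|\Pi T\|^2\le2\theta b^2$. The function $f=\|\Pi(W^*u)|_J\|$ is convex in $(y_l)_{l>2m}$, has Lipschitz constant at most $b\sqrt{2\theta}$, and has second moment at least $b^2w/32$. Now \eqref{eq:tal} gives \eqref{eq:smallball}.

Let $E$ be the span of the left singular vectors of $A_m$ whose singular values are at most $e^{-\ell}$. It is fixed by the conditioning. Its unit ball has an $n^{-3}e^{-\Lambda}$-net of size $\exp(Cn^{0.8\beta}\Lambda)$. Since $n^{0.1\beta}/L^4$ is a positive power of $n$, we may take a union bound in \eqref{eq:smallball} over this net. With probability at least $1-1/n$, every $u$ in the unit ball of $E$ then satisfies $a(s_0)\le\|W^*u\|+e^{-\Lambda}$.

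Finally, for a general $u$, the component orthogonal to $E$ has norm at most $e^\ell\|A_m^*u\|\le e^\ell\|W^*u\|$. Together with $\|W\|\le n^2$, this gives \eqref{eq:heal}.
\end{proof}

\begin{prop}\label{prop:poly}
Uniformly in $m\le n$ and $K\ge n^\gamma$, we have $\Pb(\V(m,K,n^{5\gamma}))=1-o(1)$.
\end{prop}
\begin{proof}
Say that $\beta$ is \emph{good} if there are constants $a\ge2$ and $c>0$ such that, for all $m\le n$,
\[
\Pb_\Y\big(\V(m,\lceil n^\beta\rceil,(\log n)^a)\big)\ge1-n^{-c}.
\]
The value $\beta=1$ is trivially good. It suffices to show that if $\beta\ge\gamma$ is good, then so is $0.9\beta$.

By Lemma~\ref{lem:count} and Markov's inequality, there are $\ell=(\log n)^{a'}$ and $c'>0$ such that, for every $m\le n$,
\begin{equation}\label{eq:rank}
\Pb_\Y\big(N(A_m,e^{-\ell})>n^{0.8\beta}\big)\le n^{-c'}.
\end{equation}
Fix $m$, and put $g_0=\lceil n^{0.9\beta}\rceil$, $g_{s+1}=g_s+\lfloor g_s/4\rfloor$ and $m_s=m-g_s$. Let $S=O(\log n)$ be the first index with $m_S\le0$. If $S=0$, there is nothing to prove. By \eqref{eq:rank} and Lemma~\ref{lem:heal}, outside an event of probability $O(n^{-c'}\log n+n^{-1}\log n)$, the bound \eqref{eq:heal} holds for all the matrices $A[m_s,m]$ with $s<S$.

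On this event, let $u\in\C^{m_0}$ be a unit vector. Put $\rho=\|A[m_0,m]^*u\|$ and $b_s=\|u_{>m_s}\|$. Applying \eqref{eq:heal} to the first $m_s$ coordinates of $u$, we get
\[
b_{s+1}\le b_s+e^{-\Lambda}+e^{2\ell}(\rho+n^2b_s).
\]
Since $b_0=0$ and $b_S=1$, it follows that $1\le e^{3\ell S}(e^{-\Lambda}+\rho)$. As $3\ell S\le\Lambda/2$, we obtain $\rho\ge e^{-\Lambda}$. The transposed statement is proved in the same way. So $0.9\beta$ is good.
\end{proof}

\subsection{Rectangular submatrices: bounded gaps}\label{sec:bounded}
We now use exponential weights so steep that a single entry dominates. Fix $\ell\ge n^{5\gamma}$, an integer $d\le2n^{2\gamma}$, and integers $m_0,m_1,m_2\in[1,n]$ with $m_0<m_1,m_2\le m_0+d$. Put $B=A[m_1,m_2]$. We say that $B$ is \emph{anchored} if
\[
\smin(A[m_0,m_2])\ge e^{-\ell}\quad\text{and}\quad\smin(A[m_1,m_0])\ge e^{-\ell}.
\]
A \emph{slope} is one of the $d^2$ numbers $\kappa=5\ell,10\ell,\ldots,5d^2\ell$. A \emph{cell} is a pair $(i,j)\in(m_0,m_1]\times(m_0,m_2]$.

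\begin{definition}
A vector $v$ \emph{peaks} at $j>m_0$, with slope $\kappa$, if $v_j=1$ and
\[
|v_h|\le\exp\big(\kappa(j-\max(h,m_0))-\ell\big)\quad\text{for all }h\ne j .
\]
For a cell $(i,j)$, let $E_\kappa(i,j)$ be the set of $y\in\Y$ for which there are $u$ peaking at $i$ and $v$ peaking at $j$, both with slope $\kappa$, such that
\[
\|B^Tu\|\le e^{-\kappa d-\ell}\quad\text{and}\quad\|Bv\|\le e^{-\kappa d-\ell}.
\]
\end{definition}

Note that a peaking vector has norm at most $\sqrt n\,e^{\kappa d}$, and that its coordinates after the peak are at most $e^{-5\ell}$ in modulus.

\begin{lemma}\label{lem:peaks}
Suppose that $\Y$ holds and that $B$ is anchored. Let $U$ and $V$ be nonzero subspaces on which $B^T$ and $B$, respectively, have norm at most $\exp(-12\ell d^3)$. Then there are a slope $\kappa$ and sets $I\subset(m_0,m_1]$ and $J\subset(m_0,m_2]$, of sizes $\dim U$ and $\dim V$, such that $y\in E_\kappa(i,j)$ for all $(i,j)\in I\times J$. The vector peaking at $j\in J$ may be taken to lie in $V$ and to vanish on $J\setminus\{j\}$. The same holds for $U$ and $I$.
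\end{lemma}
\begin{proof}
By \eqref{eq:visible}, every $v\in V$ satisfies $\|v\|\le e^{2\ell}\|v_{>m_0}\|$. Fix a basis of $V$. For $J\subset(m_0,m_2]$ with $|J|=\dim V$, let $\pi_J$ be the minor of this basis on the coordinates $J$. These minors are not all zero. The function
\[
\psi(t)=\max_J\Big(\log|\pi_J|+t\sum_{j\in J}j\Big)
\]
is convex and piecewise linear. Its derivative takes integer values in a range of length at most $d^2/4$, so it has at most $d^2/4$ breakpoints. The same holds for $U$. We can therefore choose a slope $\kappa$ such that both functions are linear on $[\kappa-\ell,\kappa+\ell]$.

A set $J$ attaining the maximum at $t=\kappa$ then attains it on this whole interval. For $j\in J$, let $v\in V$ have $v_j=1$ and vanish on $J\setminus\{j\}$. For $h\in(m_0,m_2]\setminus J$, Cramer's rule gives
\[
|v_h|=\frac{|\pi_{(J\setminus\{j\})\cup\{h\}}|}{|\pi_J|}\le e^{t(j-h)}\qquad\text{for all }t\in[\kappa-\ell,\kappa+\ell].
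\]
The better of the two endpoints gives $|v_h|\le e^{\kappa(j-h)-\ell}$. For $h\le m_0$, since $\kappa\ge5\ell$,
\[
|v_h|\le e^{2\ell}\sqrt d\,e^{\kappa(j-m_0-1)}\le e^{\kappa(j-m_0)-\ell}.
\]
So $v$ peaks at $j$. Finally, $\kappa d\le5\ell d^3$ gives $\|Bv\|\le e^{-12\ell d^3}\sqrt n\,e^{\kappa d}\le e^{-\kappa d-\ell}$. The argument for $U$ is the same.
\end{proof}

The next lemma says that on $E_\kappa(i,j)$ the value of $y_{i+j}$ is forced by the earlier inputs, whatever the later inputs may be.

\begin{lemma}\label{lem:forced}
Let $l=i+j$. If $y,y'\in E_\kappa(i,j)$ agree at all indices smaller than $l$, then $|y_l-y_l'|\le1/n$.
\end{lemma}
\begin{proof}
Take the vector $v$ belonging to $y$ and the vector $u$ belonging to $y'$. Then
\[
|u^T(B(y)-B(y'))v|\le\|u\|\,\|B(y)v\|+\|B(y')^Tu\|\,\|v\|\le2\sqrt n\,e^{-\ell}.
\]
On the other hand,
\[
u^T(B(y)-B(y'))v=\sum_{h+h'\ge l}u_h\,x_{h-h'}\,(y_{h+h'}-y'_{h+h'})\,v_{h'} .
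\]
The term $(h,h')=(i,j)$ equals $x_{i-j}(y_l-y_l')$. In every other term, $|u_hv_{h'}|\le e^{\kappa(l-h-h')-\ell}\le e^{-\ell}$. Hence $|x_{i-j}||y_l-y_l'|\le n^3e^{-\ell}$. By (T3), $|x_{i-j}|\ge e^{-\ell/2}$, and the claim follows.
\end{proof}

Given the inputs with index smaller than $l=i+j$, the \emph{forced set} of $E_\kappa(i,j)$ consists of the values of $y_l$ that can be continued to a point of the compact set $E_\kappa(i,j)$. By Lemma~\ref{lem:forced}, it has diameter at most $1/n$. So for large $n$ its $\nu$-mass is at most $p:=(1+p_1)/2<1$. Successive conditioning now shows that, for any $t$ cells with distinct sums,
\begin{equation}\label{eq:cells}
\Pb\Big(\bigcap_{s=1}^tE_\kappa(i_s,j_s)\Big)\le p^{\,t}.
\end{equation}

\begin{lemma}\label{lem:step}
There is $k_0$, depending only on an upper bound for $p$, with the following property. Let $k_0\le k\le n^\gamma$, $\ell\ge n^{5\gamma}$ and $n/4\le m\le n$, and put $d=2k^2$. Then
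\[
\Pb\Big(\Y\cap\V(m-k,k^2,\ell)\setminus\V(m,k,144\ell d^6)\Big)\le1/k .
\]
\end{lemma}
\begin{proof}
Put $m_0=m-k-k^2$, and work on $\Y\cap\V(m-k,k^2,\ell)$. Both $A_{m-k}$ and $A[m-k,m]$ are then anchored, with parameter $\ell$ or any larger parameter. Put $\ell_1=12\ell d^3$, $t=\lceil C_0\log k\rceil$ and $r=t^3$, where $C_0$ is large in terms of $p$.

\emph{Step 1.} Suppose that $N(A_{m-k},e^{-\ell_1})\ge r$. Lemma~\ref{lem:peaks}, applied to $A_{m-k}$, gives sets $I$ and $J$ of size $r$. Choose any $I'\subset I$ of size $t$. Choose $J'\subset J$ of size $t$ greedily, so that no two of its elements differ by an element of $I'-I'$. This is possible because each choice excludes at most $t^2$ elements. The $t^2$ cells of $I'\times J'$ have distinct sums. By \eqref{eq:cells} and a union bound over $\kappa$, $I'$ and $J'$, the probability of this situation is at most $d^{2+2t}p^{t^2}\le k^{-2}$.

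\emph{Step 2.} Suppose that $N(A_{m-k},e^{-\ell_1})<r$, but that $B=A[m-k,m]$ satisfies $\smin(B)<\exp(-12\ell_1d^3)$. Apply Lemma~\ref{lem:peaks} with $\ell_1$ in place of $\ell$. Take $U$ to be spanned by an approximate null vector of $B^T$, and $V$ to be a $k$-dimensional subspace of $\ker B$. We get an index $i$ and a set $J$ of size $k$, with vectors $v^{(j)}\in\ker B$ for $j\in J$.

Consider a combination $v=\sum_{j\in J,\,j\le m-k}c_jv^{(j)}$, and let $\tilde v$ consist of its first $m-k$ coordinates. Then $\|\tilde v\|\ge\|c\|$, because $v_j=c_j$. Also $\|v_{>m-k}\|\le ke^{-5\ell_1}\|c\|$. Since $Bv=0$, we get $\|A_{m-k}\tilde v\|\le e^{-\ell_1}\|\tilde v\|$. Therefore fewer than $r$ elements of $J$ are at most $m-k$.

So $J$ contains $k-r$ of the $k$ integers in $(m-k,m]$. The corresponding cells in row $i$ have distinct sums. By \eqref{eq:cells}, the probability of this situation is at most $d^3\binom krp^{k-r}\le k^{-2}$.

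The same bound holds for $A[m,m-k]$. The total is at most $3k^{-2}\le1/k$.
\end{proof}

\begin{theorem}\label{thm:tight}
Suppose that Assumption~\ref{ass:basic} holds, and fix $k\ge k_0$. Uniformly in $n/2\le m\le n$,
\[
\Pb\big(\V(m,k,n^{1/8})\big)\ge1-2/k-o(1).
\]
In particular, with probability at least $1-2/k-o(1)$, at most $k$ singular values of $M_n+F$ are smaller than $\exp(-n^{1/8})$.
\end{theorem}
\begin{proof}
Put $K_0=k$ and $K_{s+1}=K_s^2$, and let $S=O(\log\log n)$ be the first index with $K_S\ge n^\gamma$. Then $K_S<n^{2\gamma}$. Put $m^{(s)}=m-K_0-\cdots-K_{s-1}$. By Proposition~\ref{prop:poly}, the event $\V(m^{(S)},K_S,n^{5\gamma})$ has probability $1-o(1)$.

Apply Lemma~\ref{lem:step} with $(m^{(s)},K_s)$ in place of $(m,k)$, for $s=S-1,\ldots,0$. The probability lost is at most $\sum_s1/K_s\le2/k$. The final value of $\ell$ is at most
\[
n^{5\gamma}\prod_{s=1}^S144(2K_s)^6\le n^{5\gamma+o(1)}K_S^{12}\le n^{29\gamma+o(1)}\le n^{1/8}.
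\]
The last assertion follows from the case $m=n$ by interlacing.
\end{proof}

\subsection{The least singular value}\label{sec:lsv}
\begin{assumption}\label{ass:guess}
The law $\nu$ of $y_0$ has infinite guesswork; that is, \eqref{eq:guess} holds.
\end{assumption}

This implies that $\nu$ has infinite support. We first show that the square submatrices $A_m$ are then well invertible with probability bounded away from zero.

\begin{lemma}\label{lem:good}
Suppose that $\nu$ has infinite support, and fix $k\ge1$. There are constants $c_k,C_k>0$ and, for each $m\in[n/2,n]$, an event $R_m$ determined by $(y_l)_{l\le2m}$, such that
\begin{enumerate}
\item[(i)] $\Pb(R_m\mid(y_l)_{l\le2m-3k})\ge c_k$;
\item[(ii)] on $\Y\cap\V(m-k,k,n^{1/8})\cap R_m$, we have $\smin(A_m)\ge\exp(-C_kn^{1/8})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $d=2k$ and $m_0=m-2k$. We use the setup of Section~\ref{sec:bounded} twice: for $B_1=A[m-k,m]$ with parameter $\ell_1=n^{1/8}$, and for $B_2=A_m$ with parameter $\ell_2=12\ell_1d^3$.

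Let $R_m$ be the event that, for each $l\in(2m-3k,2m]$, the input $y_l$ avoids the forced sets of all slopes and all cells with sum $l$, in both setups. For each $l$ there are at most $2d^3$ such sets, each of diameter at most $1/n$. Choose $2d^3+1$ disjoint compact intervals of positive $\nu$-mass. For large $n$, at least one of them misses all the forced sets. This proves (i).

On the event in (ii), both $B_1$ and $B_2$ are anchored. Moreover, in neither setup does $y$ belong to an $E_\kappa(i,j)$ with $i+j>2m-3k=2m_0+k$.

We claim that $\smin(B_1)>e^{-\ell_2}$. If not, apply Lemma~\ref{lem:peaks} to $B_1$, with a $k$-dimensional subspace $V\subset\ker B_1$. The set $J$ has $k$ elements greater than $m_0$, so it contains some $j\ge m_0+k$. Since $i>m_0$, the sum $i+j$ exceeds $2m_0+k$, a contradiction.

Now suppose that $\smin(B_2)\le\exp(-12\ell_2d^3)$. Lemma~\ref{lem:peaks} gives $y\in E_\kappa(i,j)$ for some cell of $B_2$. We must have $i+j\le2m_0+k$, and so $i<m_0+k=m-k$. The vector $u$ peaking at $i$ has coordinates of modulus at most $e^{-5\ell_2}$ beyond $m-k$. So its first $m-k$ coordinates form a vector $\tilde u$ with $\|\tilde u\|\ge1$ and $\|B_1^T\tilde u\|\le e^{-\ell_2}$. This contradicts the claim. Hence (ii) holds with $C_k=144d^6$.
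\end{proof}

\begin{theorem}\label{thm:lsv}
Suppose that Assumption~\ref{ass:basic} holds, and put
\[
\varpi=\limsup_{n\to\infty}\ \sup_{\|F\|\le n}\Pb\big(\smin(M_n+F)\le\exp(-n^{1/6})\big),
\]
where the probability is now over both $x$ and $y$.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{ass:guess}, we have $\varpi=0$.
\item[(b)] In general, $\varpi\le Cp_1^{1/5}$ for an absolute constant $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may again fix a typical $x$.

(b) We may assume that $p_1\le1/2$, so that $k_0$ is an absolute constant. Fix $k\ge k_0$. On $\Y\cap\V(n,k,n^{1/8})$, the matrix $A$ is anchored with $m_0=n-k$, $d=k$ and $\ell=n^{1/8}$. If also $\smin(A)\le\exp(-n^{1/6})$, then Lemma~\ref{lem:peaks} places $y$ in one of $k^4$ events $E_\kappa(i,j)$. By Lemma~\ref{lem:forced}, each of these has probability at most $p_1+o(1)$. So $\varpi\le2/k+k^4p_1$ by Theorem~\ref{thm:tight}. It remains to optimise over $k$.

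(a) Fix $k\ge k_0$, $\epsilon\in(0,1)$ and a large integer $J$. Let $j$ range over the multiples of $2k$ in $[1,J]$, and put
\[
l_j=2n-j+1,\qquad\tau_j=\tau(\lceil j/\epsilon\rceil),\qquad\Sigma=\sum_j\tau_j .
\]
Since $\tau$ is nonincreasing, Assumption~\ref{ass:guess} gives $\Sigma\to\infty$ as $J\to\infty$.

By Lemma~\ref{lem:thin}, there is a measure $\nu_j\le\nu$ of mass $\tau_j$ whose atoms have mass at most $\epsilon\tau_j/j$. Enlarge the probability space by attaching to $y_{l_j}$ an event $D_j$ with $\Pb(D_j,\,y_{l_j}\in\cdot)=\nu_j$, independently for different $j$. Let $\mathcal F_l$ be generated by the inputs with index at most $l$ and the events attached to them. Put
\[
V_j=\V(n-j-k,k,n^{1/8}),\qquad G_j=V_j\cap R_{n-j}.
\]
Then $V_j\in\mathcal F_{2n-2j-3k}$ and $G_j\in\mathcal F_{2n-2j}$. Call $j$ a \emph{chance} if $G_j\cap D_j$ occurs.

\emph{There is a chance with high probability.} By Theorem~\ref{thm:tight} and Markov's inequality, we have $\sum_j\tau_j\bone_{V_j}\ge\Sigma/2$ outside an event of probability $4/k+o(1)$. The index ranges $(2n-2j-3k,2n-2j]$ are disjoint. So the variables
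\[
\tau_j\bone_{V_j}\big(\bone_{R_{n-j}}-\Pb(R_{n-j}\mid\mathcal F_{2n-2j-3k})\big),
\]
taken in decreasing order of $j$, are martingale differences of total variance at most $\Sigma$. By Lemma~\ref{lem:good}-(i) and Chebyshev's inequality,
\[
\Pb\Big(\sum_j\tau_j\bone_{G_j}<c_k\Sigma/4\Big)\le\frac4k+\frac{16}{c_k^2\Sigma}+o(1).
\]
Next, $\Pb(G_j\cap D_j\mid\mathcal F_{l_j-1})=\tau_j\bone_{G_j}$. Since $(1-t)e^t\le1$, it follows that
\[
\E\Big[\bone_{\{\text{no chance}\}}\exp\Big(\sum_j\tau_j\bone_{G_j}\Big)\Big]\le1.
\]
Altogether,
\begin{equation}\label{eq:nochance}
\Pb(\text{no chance})\le\frac4k+\frac{16}{c_k^2\Sigma}+e^{-c_k\Sigma/4}+o(1).
\end{equation}

\emph{The largest chance succeeds with high probability.} Suppose that $\Y\cap G_j$ holds, and put $m=n-j$. By Lemma~\ref{lem:good}-(ii), $\|A_m^{-1}\|\le\exp(C_kn^{1/8})$. The input $y_{l_j}$ occurs in $A$ exactly on the antidiagonal of the last $j\times j$ block. So the Schur complement $S$ of $A_m$ in $A$ satisfies
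\[
|\det S|=\prod_{i=m+1}^{n}|x_{2i-l_j}|\ \prod_{s=1}^j|y_{l_j}-w_s| ,
\]
where the roots $w_s\in\C$ depend only on the other inputs.

Suppose that $y_{l_j}$ is at distance at least $1/n$ from every root. Then (T3) gives $|\det S|\ge\exp(-jn^{1/8})$. Also $\|S\|\le\exp(2C_kn^{1/8})$. Therefore $\|S^{-1}\|\le\exp(O(n^{1/8}))$, with a constant depending only on $k$ and $J$. By the block inversion formula, the same type of bound holds for $\|A^{-1}\|$. Hence $\smin(A)>\exp(-n^{1/6})$ for large $n$.

Let $G_j'$ be the event that $G_j$ holds and that no $j'>j$ is a chance. It belongs to $\mathcal F_{l_j-1}$. Condition on everything except $y_{l_j}$ and $D_j$. The probability that $j$ is the largest chance, and that $y_{l_j}$ is within $1/n$ of a root, is then seen to be at most
\[
\Pb(G_j')\,j\Big(\frac{\epsilon\tau_j}j+o(1)\Big)=\epsilon\,\Pb(j\text{ is the largest chance})+o(1).
\]
The sum over $j$ is at most $\epsilon+o(1)$. Combining this with \eqref{eq:nochance}, and letting $n\to\infty$ and then $J\to\infty$, we get $\varpi\le4/k+\epsilon$. Since $k$ and $\epsilon$ were arbitrary, $\varpi=0$.
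\end{proof}

\subsection{The circular law}\label{sec:circ}
We now combine these estimates by Girko's Hermitisation; see \cite{BC} for this method. Write $\mu_n=\mu_{n^{-1/2}M_n}$.

\begin{theorem}\label{thm:circ}
Suppose that Assumption~\ref{ass:basic} holds.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{ass:guess}, $\mu_n$ converges weakly in probability to $\mucirc$.
\item[(b)] In general, for every compactly supported $f\in C^2(\C)$,
\[
\limsup_{n\to\infty}\E\Big|\int f\,d\mu_n-\int f\,d\mucirc\Big|\le C_f\,p_1^{1/10},
\]
where $C_f$ depends only on $f$.
\end{enumerate}
Both statements remain true if the roles of $x$ and $y$ are exchanged in the assumptions and in the definition of $p_1$.
\end{theorem}
\begin{proof}
Fix $z\in\C$, and put $F=-z\sqrt n\,I$. For $\delta\in(0,1)$, the logarithmic potential of $\mu_n$ is
\[
U_n(z)=\int\log s\,d\sigma_{n,z}(s)=\int\log\max(s,\delta)\,d\sigma_{n,z}(s)-\int_0^\delta\sigma_{n,z}([0,\theta])\frac{d\theta}\theta .
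\]
By Proposition~\ref{prop:star}, the first term on the right converges in probability to a constant, and this constant tends to $U(z)$ as $\delta\downarrow0$. If $\smin(M_n+F)>\exp(-n^{1/6})$, then the last integral is at most
\[
2n^{1/6}\sigma_{n,z}([0,n^{-2/5}])+\int_{n^{-2/5}}^\delta\sigma_{n,z}([0,\theta])\frac{d\theta}\theta .
\]
For typical $x$, Corollary~\ref{cor:wegner} bounds the $\Pb_\Y$-expectation of this quantity by $Cn^{-1/30}+C\sqrt\delta$. Hence, for every $z$ and every $\epsilon>0$,
\begin{equation}\label{eq:potential}
\limsup_{n\to\infty}\Pb(|U_n(z)-U(z)|>\epsilon)\le\varpi .
\end{equation}

Let $\Omega$ be a disk containing the support of $f$. By Jensen's inequality and the local square integrability of the logarithm,
\[
\E\int_\Omega U_n^2\le C_\Omega\Big(1+\E\int|\lambda|^2d\mu_n\Big)\le C_\Omega\big(1+n^{-2}\E\|M_n\|_2^2\big)=2C_\Omega .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:potential} and Fatou's lemma,
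\[
\limsup_{n\to\infty}\E\int_\Omega|U_n-U|\le C_\Omega'\sqrt\varpi.
\]
Since $\int f\,d\mu_n-\int f\,d\mucirc=\frac1{2\pi}\int(U_n-U)\Delta f$, both (a) and (b) follow from Theorem~\ref{thm:lsv}.

For the last assertion, reverse the order of the columns of $M_n+F$. This preserves singular values. It turns $M_n$ into $((y_{i-j+n+1}x_{i+j-n-1}))$, which is a matrix of the same type with $x$ and $y$ exchanged. Theorem~\ref{thm:lsv} and Corollary~\ref{cor:wegner} allow an arbitrary shift, so the same proof applies.
\end{proof}

Finally, we give the promised example. Toss a fair coin until the first head appears, at time $T$ say. Use $T$ further tosses to produce random signs $\varepsilon_1,\ldots,\varepsilon_T$, and put
\begin{equation}\label{eq:coin}
\zeta=\sqrt{7/2}\,\sum_{i=1}^T\varepsilon_i2^{-i}.
\end{equation}

\begin{cor}\label{cor:coins}
Let the $x_k$ be independent random signs, and let the $y_l$ be copies of $\zeta$, independent of each other and of $x$. Then $M_n$ is generated by a number of fair coin tosses that is almost surely $(10+o(1))n$, and the ESM of $n^{-1/2}M_n$ converges weakly in probability to the circular law.
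\end{cor}
\begin{proof}
The variable $\zeta$ is bounded and symmetric. Its variance is $\frac72\sum_{i\ge1}4^{-i}2^{1-i}=1$. On $\{T=t\}$, the sum in \eqref{eq:coin} runs over the $2^t$ odd multiples of $2^{-t}$ in $(-1,1)$, each of which has probability $4^{-t}$. So $\tau(2^{t+1}-2)=2^{-t}$ for all $t$, and the guesswork is infinite. Theorem~\ref{thm:circ}-(a) therefore applies.

The matrix uses $2n-1$ signs and $2n-1$ copies of $\zeta$. Each copy costs $2T$ tosses, and $\E T=2$. The count follows from the strong law of large numbers.
\end{proof}

\begin{remark}\label{rem:open}
Suppose that both sequences are Rademacher. Corollary~\ref{cor:wegner} and Theorem~\ref{thm:tight} still apply. They reduce Conjecture~\ref{conj}, in probability, to controlling a tight number of singular values of $M_n-z\sqrt n$. Our last step does not control these, because a polynomial of degree $j\ge2$ can vanish at both values of a random sign. By the proof of Theorem~\ref{thm:circ}, it would suffice to show that $\Pb(\smin(M_n-z\sqrt n)\le\exp(-n^{1/6}))\to0$ for almost every $z$.
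\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} R.~Adamczak. Random non-Abelian $G$-circulant matrices. Spectrum of random convolution operators on large finite groups. arXiv:1712.04772.

\bibitem{BCZ} A.~Basak, N.~Cook, and O.~Zeitouni. Circular law for the sum of random permutation matrices. \emph{Electron. J. Probab.}, 23(33):1--51, 2018.

\bibitem{BC} C.~Bordenave and D.~Chafa\"i. Around the circular law. \emph{Probab. Surv.}, 9:1--89, 2012.

\bibitem{BM} A.~Bose and S.~S. Mukherjee. Bulk behavior of Schur--Hadamard products of symmetric random matrices. \emph{Random Matrices Theory Appl.}, 3(2):1450007, 2014.

\bibitem{CTV} K.~P. Costello, T.~Tao, and V.~Vu. Random symmetric matrices are almost surely nonsingular. \emph{Duke Math. J.}, 135(2):395--413, 2006.

\bibitem{GT} S.~A. Goreinov and E.~E. Tyrtyshnikov. The maximal-volume concept in approximation by low-rank matrices. \emph{Contemp. Math.}, 280:47--51, 2001.

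\bibitem{HS} Y.~Han and Z.~Song. A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547.

\bibitem{HN} N.~Hatano and D.~R. Nelson. Localization transitions in non-Hermitian quantum mechanics. \emph{Phys. Rev. Lett.}, 77:570--573, 1996.

\bibitem{Ma69} J.~L. Massey. Shift-register synthesis and BCH decoding. \emph{IEEE Trans. Inform. Theory}, 15:122--127, 1969.

\bibitem{Ma94} J.~L. Massey. Guessing and entropy. In \emph{Proc. IEEE International Symposium on Information Theory}, page 204, 1994.

\bibitem{MS} J.~A. Mingo and R.~Speicher. \emph{Free Probability and Random Matrices}. Springer, New York, 2017.

\bibitem{Muk} S.~S. Mukherjee. On $*$-convergence of Schur-Hadamard products of independent nonsymmetric random matrices. arXiv:2008.05916.

\bibitem{RT} M.~Rudelson and K.~Tikhomirov. The sparse circular law under minimal assumptions. \emph{Geom. Funct. Anal.}, 29:561--637, 2019.

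\bibitem{RV} M.~Rudelson and R.~Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.}, 218:600--633, 2008.

\bibitem{SSS} A.~Sah, J.~Sahasrabudhe, and M.~Sawhney. The sparse circular law, revisited. \emph{Bull. Lond. Math. Soc.}, 57, 2025.

\bibitem{St} C.~Stein. \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics, Hayward, CA, 1986.

\bibitem{Ta} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81:73--205, 1995.

\bibitem{TV} T.~Tao and V.~Vu, with an appendix by M.~Krishnapur. Random matrices: Universality of ESDs and the circular law. \emph{Ann. Probab.}, 38(5):2023--2065, 2010.

\end{thebibliography}
\end{document}
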